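\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mse}{\mathrm{MSE}}
\newcommand{\lmax}{L_{\max}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{\bf Minimax Matrix Completion for Causal Panel Data Models with Weak Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the imputation of untreated outcomes in an $N\times T$ panel with staggered adoption and a mean matrix of rank at most $R$. Athey, Bayati, Doudchenko, Imbens and Khosravi state an error bound for this problem that places no condition on the factors. Later work obtains faster rates when all factors are strong relative to the noise. We show that no estimator satisfies the original bound, because an identification term is missing, and we prove a bound that includes this term under the original assumptions. When the pre-treatment periods identify the factors, the new bound improves on the stated rate and reduces the required number of control units from more than $\sqrt N$ to any diverging number. For fixed adoption dates we show that, under a standard condition on sub-blocks of the factors and loadings, the minimax mean squared error is of order $\sigma^2R\,(N^{-1}\sum_i 1/t_i+T^{-1}\sum_t 1/N_t)$, where $t_i$ and $N_t$ count the untreated entries in row $i$ and column $t$. This holds for every adoption pattern, without logarithmic factors and without assumptions on signal strength, incoherence or the condition number. The estimators use only singular value decompositions and convex least squares.
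\end{abstract}

\section{Introduction}

In this paper we determine how accurately the untreated outcomes in a panel can be imputed when units adopt a treatment at different dates and the mean outcomes form a low-rank matrix. Such imputations are the main input to estimates of treatment effects for the treated.

The literature offers two kinds of guarantees. \citet{athey}, henceforth ABDIK, model the adoption dates as independent random variables and state a bound on the mean squared error of a nuclear norm estimator, MC-NNM. The appeal of that bound is that it asks nothing of the singular values or singular vectors of the mean matrix. A second line of work holds the dates fixed and obtains faster rates, even for individual entries \citep{bai,choi,yan}; see \citet{snn} and \citet{bordino} for recent work on irregular patterns and multilayer panels. The faster rates assume that the smallest nonzero singular value dominates the noise, so a single weak factor is enough to void them.

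We make three contributions. First, we show that Theorem 2 of ABDIK is false as stated. Under its hypotheses no estimator is uniformly consistent, and MC-NNM can be inconsistent even for a constant matrix. Any improvement must therefore account for identification and, in general, change the estimator. Second, under the hypotheses of ABDIK alone, we prove a bound with an explicit identification term (Theorem \ref{thm:random}). When the pre-treatment periods are informative, it improves on the rate ABDIK stated. Third, for fixed adoption dates we remove the signal strength, incoherence and condition number assumptions of the later literature, as far as mean squared error is concerned, and attain the minimax rate for every adoption pattern (Theorems \ref{thm:fixed} and \ref{thm:lower}). To our knowledge this rate was not previously known to be attainable without strong factors.

\section{Set Up}

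There are $N$ units and $T$ periods, and the matrix of untreated outcomes is $Y=L^*+\varepsilon$. Unit $i$ is untreated in periods $1,\ldots,t_i$, where $t_i\ge1$, so we observe $Y_{it}$ on $\mathcal O=\{(i,t):t\le t_i\}$. Let $\cC_t=\{i:t_i\ge t\}$ be the set of units still untreated in period $t$, and let $N_t=|\cC_t|$. We judge an estimator by
\[
\mse(\hat L)=\frac{1}{NT}\,\E\|\hat L-L^*\|_F^2 .
\]
We write $[n]=\{1,\ldots,n\}$, and $A_{I,J}$ for the submatrix with rows $I$ and columns $J$; a dot stands for all indices. The Frobenius, operator, nuclear and largest-entry norms carry the subscripts $F$, $\op$, $*$ and $\max$, and vector norms are Euclidean. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\begin{assumption}\label{a:model}
$L^*$ is deterministic with rank at most $R$, where $R\ge1$. The $\varepsilon_{it}$ are independent and $\sigma$-sub-Gaussian for some $\sigma>0$, that is, $\E e^{x\varepsilon_{it}}\le e^{\sigma^2x^2/2}$ for all real $x$.
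\end{assumption}

\begin{assumption}[Random adoption]\label{a:random}
$\|L^*\|_{\max}\le\lmax$. The dates $t_i$ are independent of each other and of $\varepsilon$. Their laws may differ and may depend on $L^*$, and $\pc=\min_i\prob(t_i=T)>0$.
\end{assumption}

These two assumptions are the model of ABDIK.

\section{Identification and the Nuclear Norm Estimator}

\subsection{Two Counterexamples}

Theorem 2 of ABDIK (we follow the arXiv version) concerns the estimator
\begin{equation}\label{eq:mcnnm}
\hat L\in\arg\min_{\|L\|_{\max}\le\lmax}\Big\{\frac1{|\mathcal O|}\sum_{(i,t)\in\mathcal O}(Y_{it}-L_{it})^2+\lambda\|L\|_*\Big\}.
\end{equation}
Let $\ell=\log(N+T)$. The theorem asserts that under Assumptions \ref{a:model} and \ref{a:random}, for $T\ge C\ell$ and a suitable $\lambda$, with probability tending to one,
\begin{equation}\label{eq:abdik}
\frac{\|\hat L-L^*\|_F^2}{NT}\le C\left[\frac{\sigma^2R\,\ell}{T\pc^2}+\frac{\sigma^2R\,\ell^3}{N\pc^2}+\frac{\lmax^2\,\ell}{N\pc}+\frac{\lmax^2}{\sqrt N\pc}\right].
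\end{equation}

\begin{prop}\label{prop:counter}
Let $T$ be a multiple of four.

$(i)$ Let the $t_i$ be independent and uniform on $\{T/2,T\}$, and fix any noise law. For every estimator there is a rank one $L^*$ with $\|L^*\|_{\max}=\lmax$ such that $\|\hat L-L^*\|_F^2\ge NT\lmax^2/16$ with probability at least $1-e^{-N/32}$.

$(ii)$ Let the $t_i$ be independent, equal to $T$ with probability $1/4$ and to $T/4$ otherwise. Let $\varepsilon=0$ and $L^*_{it}=\lmax$ for all $i,t$. With probability at least $1-e^{-N/8}$, for every $\lambda>0$, every solution of \eqref{eq:mcnnm} satisfies $\|\hat L-L^*\|_F^2\ge NT\lmax^2/16$.
\end{prop}

All proofs are in the Appendix. Each part contradicts \eqref{eq:abdik} as $N=T\to\infty$. The proof in ABDIK breaks down in their Lemma 5. There a supremum over matrices $M$ of $|\sum_i\zeta_i\sum_{t\le t_i}M_{it}^2|$, with random signs $\zeta_i$, is bounded by $T|\sum_i\zeta_i|$. This fails when $M$ is supported on the rows with $\zeta_i=1$. Part $(ii)$ is an elementary relative of the phase transitions that \citet{capponi} find for nuclear norm minimization with a missing block.

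\subsection{Informative Pre-treatment Periods}

In part $(i)$ the only factor is zero until adoption. The following condition rules this out.

\begin{assumption}\label{a:pre}
There are an integer $T_0\geq 1$ and $\kappa\in(0,1]$ such that all $t_i\ge T_0$ almost surely, and $\|v_{[m]}\|^2/m\ge\kappa\|v\|^2/T$ for every $v$ in the row space of $L^*$ and every $T_0\le m\le T$.
\end{assumption}

With random dates we need no condition on the loadings. With fixed dates we use the sub-block condition of the later literature, for example condition (iv) in Corollary 2.5 of \citet{choi}.

\begin{assumption}[Fixed adoption]\label{a:fixed}
The dates are deterministic and ordered as $T=t_1\ge\cdots\ge t_N$. For some $\kappa\in(0,1]$, all $u$ in the column space and $v$ in the row space of $L^*$, and all $i$ and $t$,
\[
\kappa\frac{\|u\|^2}{N}\le\frac{\|u_{[N_t]}\|^2}{N_t}\le\frac{\|u\|^2}{\kappa N},
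\qquad
\kappa\frac{\|v\|^2}{T}\le\frac{\|v_{[t_i]}\|^2}{t_i}\le\frac{\|v\|^2}{\kappa T}.
\]
\end{assumption}

Assumptions \ref{a:pre} and \ref{a:fixed} involve only the row and column spaces of $L^*$. They leave its nonzero singular values unrestricted.

\section{The Estimators}

Both estimators denoise a fully observed block and then run regressions. In the terminology of ABDIK, a horizontal regression predicts one period from earlier periods, and a vertical regression predicts one unit from other units.

\paragraph{The estimator for random adoption:}
Fix a grid $1\le m_0<\cdots<m_K\le T$ such that all $t_i\ge m_0$ almost surely; $m_0=1$ is always allowed. For unit $i$ let $m$ be the largest grid point not exceeding $t_i$, and let $X$ be the singular value decomposition of $Y_{\cC_m,[m]}$ truncated to at most $R$ terms. For $t\le m$ set $\hat L^{\rm h}_{it}=X_{it}$. For $t>m$ let $S=\cC_t\cup\{i\}$, let $H^S$ be the orthogonal projector of $\reals^S$ onto the column space of $X_{S,\cdot}$, and set
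\begin{equation}\label{eq:est1}
\hat L^{\rm h}_{it}=\sum_{j\in\cC_t}H^S_{ij}Y_{jt}.
\end{equation}
This is the fitted value of a horizontal regression in which unit $i$ is kept in the sample, with its outcome set to zero if it is missing.

\paragraph{The estimator for fixed adoption:}
Let $d=\max\{i:t_i\ge i\}$, $m=t_d$ and $n=N_m$. The block $Y_{[n],[m]}$ is fully observed. Let $X$ retain those terms of its singular value decomposition whose singular values are at least $\lambda=20\sigma(\sqrt n+\sqrt m)$. For $B\in\reals^{m\times(T-m)}$ with columns $b_t$, $t>m$, and $A\in\reals^{(N-n)\times n}$ with rows $a_i^\top$, $i>n$, solve
\begin{align}
\hat B&\in\arg\min_{\|B\|_\op^2\le T/(\kappa m)}\ \sum_{t>m}\frac1{N_t}\big\|Y_{[N_t],t}-X_{[N_t],\cdot}\,b_t\big\|^2,\label{eq:B}\\
\hat A&\in\arg\min_{\|A\|_\op^2\le N/(\kappa n)}\ \sum_{i>n}\frac1{t_i}\big\|Y_{i,[t_i]}-a_i^\top X_{\cdot,[t_i]}\big\|^2.\label{eq:A}
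\end{align}
These are a horizontal and a vertical regression, and both are convex programs. The estimator is
\[
\hat L^{\rm hv}=\begin{pmatrix}I_n\\ \hat A\end{pmatrix}X\begin{pmatrix}I_m&\hat B\end{pmatrix}.
\]

\paragraph{Inputs and antecedents:}
The first estimator needs $R$ and the grid, but not $\sigma$, $\lmax$, $\kappa$ or the adoption laws. The second needs $\sigma$ and $\kappa$, but not $R$. Regression on a denoised block follows \citet{amjad} and \citet{pcr}, and completion from a corner block is used by \citet{cai}, \citet{bai} and \citet{yan}. Keeping the test point in the sample with a zero response is the device of \citet{vovk} and \citet{azoury}. Our analysis of it adapts the leave-one-out argument of \citet{forster}.

\section{Theoretical Bounds for the Estimation Error}

\subsection{Additional Notation}

For random adoption define
\[
p_t=\min_i\prob(t_i\ge t),\qquad
\Gamma=\max_{i,t}\frac{\prob(t_i\ge t)}{p_t}\le\frac1{\pc},\qquad
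\nu_m=\frac{\E N_m+m}{Np_m}.
\]
With $m_{K+1}=T+1$, let
\[
q_k=\max_i\prob(m_k\le t_i<m_{k+1}),\qquad
\eta_t=\sum_{k=0}^K\max_i\prob\big(m_k\le t_i<\min(m_{k+1},t)\big).
\]
If the dates are identically distributed, or if the grid has one point, then $\sum_kq_k=1$ and $\eta_t=1-p_t$. The identification term is
\[
\Phi(m)=\frac1T\min_{B\in\reals^{m\times T}}\Big\{\frac1N\big\|L^*-L^*_{\cdot,[m]}B\big\|_F^2+\sigma^2\nu_m\|B\|_F^2\Big\}.
\]
With $\nu_m$ replaced by one, this is the mean squared error of the best linear forecast $Y_{\cdot,[m]}B$ when $B$ is chosen with knowledge of $L^*$. Finally, for fixed and random dates respectively, let
\[
h=\frac1N\sum_{i=1}^N\frac1{t_i}+\frac1T\sum_{t=1}^T\frac1{N_t},
\qquad
\bar h=\frac1N\sum_{i=1}^N\E\frac1{t_i}+\frac1T\sum_{t=1}^T\frac1{Np_t}.
\]

\subsection{Main Results}

The first theorem uses only the hypotheses of ABDIK.

\begin{theorem}\label{thm:random}
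Under Assumptions \ref{a:model} and \ref{a:random},
\[
\mse(\hat L^{\rm h})\le C\sum_{k=0}^Kq_k\left[\Gamma\,\Phi(m_k)+\frac{\sigma^2R\,\nu_{m_k}}{T}+\frac{\sigma^2R}{NT}\sum_{t=1}^T\frac1{p_t}\right]+\frac{2\lmax^2R}{NT}\sum_{t=1}^T\frac{\eta_t}{p_t}.
\]
\end{theorem}

\begin{cor}\label{cor}
Suppose Assumptions \ref{a:model}--\ref{a:pre} hold.

$(i)$ With the one-point grid $\{T_0\}$,
\[
\mse(\hat L^{\rm h})\le C\left[\frac{\Gamma\sigma^2R}{\kappa}\Big(\frac1{T_0}+\frac1N\Big)+\frac{(\sigma^2+\lmax^2)R}{N\pc}\right].
\]

$(ii)$ Suppose also that $\prob(t_i=t)\le\gamma\,\prob(t_j=t)$ for all $i,j,t$. With the grid made of $T_0$ and all $2^kT_0\le T/2$, $k\ge1$,
\[
\mse(\hat L^{\rm h})\le\frac{C\gamma^3}{\kappa}\left[\sigma^2R\,\bar h+\frac{\lmax^2R}{NT}\sum_{t=1}^T\frac{1-p_t}{p_t}\right].
\]
\end{cor}

The second theorem needs neither random dates nor bounded entries.

\begin{theorem}\label{thm:fixed}
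Under Assumptions \ref{a:model} and \ref{a:fixed}, $\ \mse(\hat L^{\rm hv})\le C\kappa^{-6}\sigma^2R\,h$.
\end{theorem}

In the lower bounds the estimator may depend on every parameter except $L^*$.

\begin{theorem}\label{thm:lower}
Let the $\varepsilon_{it}$ be independent $\mathcal N(0,\sigma^2)$ and let $\kappa\le1/8$.

$(i)$ Fix any dates with $R\le\min(t_N,N_T)$. Over the matrices that satisfy Assumptions \ref{a:model} and \ref{a:fixed},
\[
\inf_{\hat L}\sup_{L^*}\mse(\hat L)\ge\sigma^2R\,h/4 .
\]

$(ii)$ Let the dates be independent with any common law on $\{T_0,\ldots,T\}$. Suppose $T_0\ge2R$, $N\pc\ge R$ and $\sigma^2R\le\lmax^2\min(T_0,N\pc)$. Over the matrices that satisfy Assumptions \ref{a:model}--\ref{a:pre},
\[
\inf_{\hat L}\sup_{L^*}\mse(\hat L)\ge c\left[\sigma^2R\,\bar h+\frac{\lmax^2R}{NT}\max_{t\in[T]}\,(T-t+1)\frac{1-p_t}{p_t}\right].
\]
\end{theorem}

\paragraph{Interpretation of the theorems:}
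The term $\Phi$ cannot be dropped from Theorem \ref{thm:random}. In Proposition \ref{prop:counter}$(i)$ we have $\Phi(T/2)=\lmax^2/2$, the order of the unavoidable error.

For fixed $\kappa\le1/8$, Theorems \ref{thm:fixed} and \ref{thm:lower}$(i)$ show that the minimax risk is of order $\sigma^2Rh$ for every adoption pattern. The restriction on $R$ costs nothing, because Assumption \ref{a:fixed} forces $\rank L^*\le\min(t_N,N_T)$.

For random dates with a common law, and under the conditions of Theorem \ref{thm:lower}$(ii)$, Corollary \ref{cor}$(ii)$ is sharp up to constants for every law when $\lmax=O(\sigma)$, and for every $\lmax$ when adoption is simultaneous. In the remaining cases the $\lmax^2$ terms of the two bounds differ by at most a factor $\sum_t(T-t+1)^{-1}\le1+\log T$.

\paragraph{Comparison with the bound of ABDIK:}
Suppose $\kappa$ and $T_0/T$ are bounded away from zero. For arbitrary adoption laws Corollary \ref{cor}$(i)$ gives the order
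\[
\frac{\sigma^2R}{T\pc}+\frac{(\sigma^2+\lmax^2)R}{N\pc},
\]
and the first $\pc$ disappears if $\Gamma$ is bounded. Relative to \eqref{eq:abdik}, the noise terms lose all logarithms and a factor $1/\pc$. In the $\lmax^2$ term, $1/\sqrt N$ becomes $R/N$, which is smaller for $R<\sqrt N$ and is unimprovable by Theorem \ref{thm:lower}$(ii)$. When $N=T$ and $R$ is fixed, consistency needs only $N\pc\to\infty$, whereas \eqref{eq:abdik} needs $N\pc\gg\sqrt N\log^{3/2}N$. Our bounds are on the expected error, while \eqref{eq:abdik} was stated with high probability.

\paragraph{Comparison with later theory:}
Corollary 2.5 of \citet{choi} bounds the error in each missing entry. Squared and averaged, it gives the order $\sigma^2\chi^5\mu^2R^3h\log(N+T)$, where $\chi$ is the condition number and $\mu$ the incoherence parameter. Beyond Assumption \ref{a:fixed}, it requires a lower bound on the smallest nonzero singular value and restricts the dimensions of the sub-blocks. Theorem \ref{thm:fixed} removes these requirements and the factor $\chi^5\mu^2R^2\log(N+T)$.

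The closest result is that of \citet{yan}. When the smallest nonzero singular value dominates the noise, they obtain entrywise Gaussian approximations and a matching Bayesian Cram\'er--Rao bound. The rate $\sigma^2Rh$ is what their variances suggest in that regime, and Theorem \ref{thm:lower}$(i)$ is a global counterpart of their lower bound. What Theorem \ref{thm:fixed} adds is that this rate holds uniformly over all spectra, including factors at or below the noise level. \citet{bordino} obtain locally minimax rates for bilinear forms, treating ranks and logarithms as constants. These papers address individual entries and functionals, which we do not.

The main technical step is Lemma \ref{lem:local}, a bound on the error of singular value thresholding on a subset of rows that needs no spectral gap. It combines the argument of \citet{wedin} with the leave-one-out method \citep{abbe}, in the block form introduced by \citet{yan}. \citet{mehrotra} prove related row-wise bounds under independent sampling by truncating at a spectral gap, with incoherence assumptions and additional rank and logarithmic factors.

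\section{Two Illustrations}

In both examples the dates are identically distributed, $T_0\le T/2$, and $\kappa\le1/8$ is fixed.

\subsection{Simultaneous Adoption}

Let $t_i=T$ with probability $\pc\le1/2$ and $t_i=T_0$ otherwise. Under the conditions of Theorem \ref{thm:lower}$(ii)$ the minimax risk is of order
\[
\frac{\sigma^2R}{T_0}+\frac{(\sigma^2+\lmax^2)R}{N\pc}.
\]
The $\lmax^2$ term persists as the noise vanishes. It reflects groups of about $1/\pc$ units that have a factor of their own and happen to contain no control unit.

\subsection{Adoption at a Constant Pace}

Let $t_i$ be uniform on $\{T_0,\ldots,T\}$ and let $N=T$. The expected number of never-treated units is at most two, so bounds in terms of $N\pc$ do not give consistency. Corollary \ref{cor}$(ii)$ gives a mean squared error of order at most $(\sigma^2+\lmax^2)R\log N/N$, because few periods have few controls and few units have short histories.

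\section{Conclusions}

Under staggered adoption, low rank and random adoption dates do not suffice for consistent imputation: the pre-treatment periods must also reveal the factors. When they do, the factors need not be strong, and the attainable error is governed by the harmonic means of the row and column counts. We have not optimized the dependence on $\kappa$, $\Gamma$ and $\gamma$. The factor $\log T$ between our bounds for general adoption laws with $\lmax\gg\sigma$ also remains open.

\appendix
\section{Appendix: Proofs}

Ties in singular value decompositions and minimizations are broken by a fixed measurable rule, and an empty matrix has norm zero. We use the following standard bound \citep[Section 4.4]{vershynin}.

\begin{lemma}\label{lem:op}
Let $G$ be a random $a\times b$ matrix such that $x^\top Gy$ is $\sigma$-sub-Gaussian for all unit vectors $x,y$. Then for $z\ge0$,
\[
\prob\big\{\|G\|_\op>5\sigma(\sqrt a+\sqrt b+z)\big\}\le e^{-z^2},
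\qquad\text{and hence}\qquad
\E\|G\|_\op^4\le C\sigma^4(a+b)^2.
\]
\end{lemma}

\begin{proof}
The two unit spheres have $1/4$-nets with at most $9^a$ and $9^b$ points, and $\|G\|_\op$ is at most twice the maximum of $x^\top Gy$ over the nets. The probability is therefore at most $9^{a+b}\exp\{-\frac{25}8(a+b+z^2)\}\le e^{-z^2}$.
\end{proof}

The lemma applies to a matrix with independent $\sigma$-sub-Gaussian entries, and to such a matrix multiplied on the right by a fixed matrix with orthonormal columns.

\subsection{Proof of Proposition \ref{prop:counter}}

$(i)$ Let $w_t=\lmax\ind\{t>T/2\}$, and let row $i$ of $L^*$ be $\zeta_iw^\top$ with independent uniform signs $\zeta_i$. Given the dates and the data, the signs of the units with $t_i=T/2$ are still independent and uniform. Call such a unit bad if $\zeta_i\hat L_{i,\cdot}w\le0$. A bad unit has squared row error at least $\|w\|^2=T\lmax^2/2$. The number of bad units stochastically dominates a $\mathrm{Bin}(N,1/4)$ variable, so by Hoeffding's inequality it is at least $N/8$ with probability at least $1-e^{-N/32}$. This holds on average over the signs, and hence for some choice of signs.

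$(ii)$ By Hoeffding's inequality, $N_T\le N/2$ with probability at least $1-e^{-N/8}$. Assume this. Split the rows into control and treated units, and split the columns at $T/4$. Problem \eqref{eq:mcnnm} is convex and invariant under permutations within these groups. Averaging a solution $\hat L$ over the permutations gives a solution $\bar L$ that is constant on the four blocks, with $\|\bar L-L^*\|_F\le\|\hat L-L^*\|_F$.

Multiply each of the four values by the square root of the size of its block. This gives a matrix $\left(\begin{smallmatrix}x_1&x_2\\x_3&x_4\end{smallmatrix}\right)$, where $x_4$ belongs to the missing block, with the same nuclear norm as $\bar L$. For a $2\times2$ matrix $\|\cdot\|_*^2=\|\cdot\|_F^2+2|\det|$, so
\[
\|\bar L\|_*^2=\max\big\{(x_1+x_4)^2+(x_2-x_3)^2,\ (x_1-x_4)^2+(x_2+x_3)^2\big\}.
\]
This is strictly increasing in $x_4$ for $x_4\ge|x_1|$, and the squared loss does not involve $x_4$. Hence $x_4\le|x_1|\le\lmax\sqrt{N_TT/4}$. The missing block has $3(N-N_T)T/4\ge3NT/8$ entries, so its value is at most $\lmax/\sqrt3$. The claim follows from $\frac38(1-1/\sqrt3)^2>\frac1{16}$. \qed

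\subsection{Proof of Theorem \ref{thm:random}}

Fix $k$. Write $m=m_k$, $\mathcal I=\{i:m\le t_i<m_{k+1}\}$ and $M=L^*_{\cC_m,[m]}$. Let $\cF$ be the $\sigma$-field generated by $\cC_m$ and $\varepsilon_{\cdot,[m]}$. Then $X$ is $\cF$-measurable. Given $\cF$, the dates of the units in $\cC_m$ are independent, each with its law conditioned on $t_i\ge m$.

Since $\rank M\le R$, the Eckart--Young theorem gives $\|X-M\|_\op\le2\|\varepsilon_{\cC_m,[m]}\|_\op$. By Lemma \ref{lem:op}, applied conditionally on $\cC_m$,
\begin{equation}\label{eq:denoise}
\E\|X-M\|_\op^2\le C\sigma^2(\E N_m+m)=C\sigma^2Np_m\nu_m .
\end{equation}

\paragraph{Step 1: Periods $t\le m$.}
We have $\prob(i\in\mathcal I\mid\cF)\le q_k/p_m$ and $\rank(X-M)\le2R$. Therefore
\begin{equation}\label{eq:early}
\E\sum_{i\in\mathcal I}\sum_{t\le m}(\hat L^{\rm h}_{it}-L^*_{it})^2\le\frac{q_k}{p_m}\E\|X-M\|_F^2\le Cq_k\sigma^2RN\nu_m .
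\end{equation}

\paragraph{Step 2: One entry in a period $t>m$.}
Let $f$ be column $t$ of $L^*$. For $i\in\mathcal I$ and $S=\cC_t\cup\{i\}$, definition \eqref{eq:est1} gives
\[
\hat L^{\rm h}_{it}-f_i=-\big((I-H^S)f_S\big)_i-\ind\{t_i<t\}H^S_{ii}f_i+\sum_{j\in\cC_t}H^S_{ij}\varepsilon_{jt}.
\]
Column $t$ of $\varepsilon$ is independent of $\cF$ and the dates, and its entries are centered with variance at most $\sigma^2$. Also $\sum_{j\in S}(H^S_{ij})^2=H^S_{ii}\le1$. Given $\cF$ and the dates, the expected squared error is thus at most
\[
g_i(S)+2\lmax^2\ind\{t_i<t\}H^S_{ii},
\qquad\text{where}\quad
g_i(S)=2\big((I-H^S)f_S\big)_i^2+\sigma^2H^S_{ii}.
\]

\paragraph{Step 3: Exchanging treated and untreated units.}
Given $\cF$, the set $\cC_t\cup\{i\}$ is independent of $t_i$. Hence, for any $J\subseteq\{m,\ldots,T\}$ and any nonnegative $\cF$-measurable family $\phi_i(S)$,
\[
\E\big[\ind\{t_i\in J\}\,\phi_i(\cC_t\cup\{i\})\big]=\frac{\prob(t_i\in J)}{\prob(t_i\ge t)}\,\E\big[\ind\{i\in\cC_t\}\,\phi_i(\cC_t)\big].
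\]
Apply this to the two terms from Step 2 and sum over $i$. Since $H^{\cC_t}$ has trace at most $R$,
\begin{multline}\label{eq:late}
\E\sum_{i\in\mathcal I}(\hat L^{\rm h}_{it}-f_i)^2\le\frac{q_k}{p_t}\Big(2\,\E\big\|(I-H^{\cC_t})f_{\cC_t}\big\|^2+\sigma^2R\Big)\\
+\frac{2\lmax^2R}{p_t}\max_i\prob\big(m\le t_i<\min(m_{k+1},t)\big).
\end{multline}
For any deterministic $b\in\reals^m$, the projection property gives
\[
\big\|(I-H^{\cC_t})f_{\cC_t}\big\|^2\le2\big\|(f-L^*_{\cdot,[m]}b)_{\cC_t}\big\|^2+2\big\|((M-X)b)_{\cC_t}\big\|^2 .
\]
Now $\prob(i\in\cC_t)\le\Gamma p_t$ and $\prob(i\in\cC_t\mid\cF)\le\Gamma p_t/p_m$. By \eqref{eq:denoise}, the right side has expectation at most
\[
C\Gamma p_t\big(\|f-L^*_{\cdot,[m]}b\|^2+\sigma^2N\nu_m\|b\|^2\big).
\]
Take $b$ to be column $t$ of the minimizer in $\Phi(m)$ and substitute in \eqref{eq:late}. Sum over $t>m$, add \eqref{eq:early}, sum over $k$, and divide by $NT$. \qed

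\subsection{Proof of Corollary \ref{cor}}

Let the columns of $V$ be an orthonormal basis of the row space of $L^*$, and let $V_m=V_{[m],\cdot}$. For $m\ge T_0$, Assumption \ref{a:pre} says that $V_m^\top V_m\succeq(\kappa m/T)I$. Therefore
\begin{equation}\label{eq:oracle}
B=V_m(V_m^\top V_m)^{-1}V^\top\quad\text{satisfies}\quad L^*=L^*_{\cdot,[m]}B,\quad\|B\|_\op^2\le\frac T{\kappa m},\quad\rank B\le R.
\end{equation}
It follows that $\Phi(m)\le\sigma^2R\nu_m/(\kappa m)$, and this quantity also dominates $\sigma^2R\nu_m/T$.

For $(i)$, use $q_0=1$, $\nu_{T_0}=1+T_0/N$, $\eta_t\le1$ and $p_t\ge\pc$.

For $(ii)$, we have $\Gamma\le\gamma$ and $\eta_t\le\gamma(1-p_t)$. Also $q_k\le\gamma\,\prob(m_k\le t_i<m_{k+1})$ for every $i$, and $t_i\le4m_k$ on that event. Hence $\sum_kq_k\le\gamma$ and $\sum_kq_k/m_k\le4\gamma\bar h$. Finally,
\[
\frac{\nu_{m_k}}{m_k}\le\frac\gamma{m_k}+\frac1{Np_{m_k}}\le\frac\gamma{m_k}+2\bar h .
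\]
The last step uses $p_{m_0}=1$ when $k=0$. When $k\ge1$ it uses that at least $T/2$ periods have $p_t\le p_{m_k}$. Substituting these bounds in Theorem \ref{thm:random} gives the claim. \qed

\subsection{Proof of Theorem \ref{thm:fixed}}

We have $m,n\ge d$, and $t_i\le d$ for $i>d$. Thus $h\ge(N-d)/(Nd)+1/N=1/d$, which gives
\begin{equation}\label{eq:anchor}
1/n+1/m\le2h .
\end{equation}
We also use that $n$ is one of the $N_t$, that $m$ is one of the $t_i$, that $N_t\le n$ for $t>m$, and that $t_i\le m$ for $i>n$. These facts, the assumptions and the estimator are all symmetric under transposition.

Let $M=L^*_{[n],[m]}$, $\alpha^2=N/(\kappa n)$ and $\beta^2=T/(\kappa m)$. Assumption \ref{a:fixed} implies \eqref{eq:oracle} for this $m$. Let $B^*$ consist of the last $T-m$ columns of the matrix $B$ there, and define $A^*$ in the same way from the column space. Then $A^*$ and $B^*$ have rank at most $R$, they are feasible in \eqref{eq:A} and \eqref{eq:B}, and
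\[
L^*=\bar AM\bar B,\qquad\bar A=\begin{pmatrix}I_n\\A^*\end{pmatrix},\qquad\bar B=\begin{pmatrix}I_m&B^*\end{pmatrix}.
\]
The argument has three steps, whose lemmas are proved in the following subsections.

\paragraph{Step 1:} A deterministic bound controls the thresholding error on any subset of rows.

\begin{lemma}\label{lem:local}
Let $Z=M+E\in\reals^{n\times m}$ with $\rank M\le r\le\min(n,m)$ and $\|E\|_\op\le\lambda/2$, where $\lambda>0$. Let $X$ retain the terms of the singular value decomposition of $Z$ with singular values at least $\lambda$. For $S\subseteq[n]$, let $Z'$ be $Z$ with the rows in $S$ replaced by those of $M$, and let the columns of $W$ be the leading $r$ right singular vectors of $Z'$. Let $\Pi$ be the projector onto the column space of $M$, and let $\omega=\|\Pi_{S,\cdot}\|_\op$. Then
\[
\|(X-M)_{S,\cdot}\|_\op\le3\|E_{S,\cdot}W\|_\op+3\lambda\omega .
\]
\end{lemma}

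\paragraph{Step 2:} Since $W$ does not depend on $E_{S,\cdot}$, each leading block of rows carries only its proportional share of the error. Define
\[
\Delta^2=\max_{n'\in\{n\}\cup\{N_t:\,t>m\}}\frac n{n'}\big\|(X-M)_{[n'],\cdot}\big\|_\op^2,\qquad\rho=\max(R,\rank X).
\]

\begin{lemma}\label{lem:delta}
$\E\rho\le2R$ and $\E[\rho\Delta^2]\le C\kappa^{-2}\sigma^2R(n+m)$.
\end{lemma}

\paragraph{Step 3:} As a result, the regression \eqref{eq:B} predicts well on all $n$ rows, although column $t$ is fitted on only $N_t$ of them.

\begin{lemma}\label{lem:reg}
$\E\|X(\hat B-B^*)\|_F^2\le C\kappa^{-5}\sigma^2R\,nTh$ and $\E\|(\hat A-A^*)X\|_F^2\le C\kappa^{-5}\sigma^2R\,mNh$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Write
\[
\hat L^{\rm hv}-L^*=\begin{pmatrix}0\\\hat A-A^*\end{pmatrix}X\begin{pmatrix}I_m&\hat B\end{pmatrix}+\bar AX\begin{pmatrix}0&\hat B-B^*\end{pmatrix}+\bar A(X-M)\bar B .
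\]
Since $\alpha,\beta\ge1$, we have $\|\bar A\|_\op^2\le2\alpha^2$, and both $\bar B$ and $(I_m\ \ \hat B)$ have squared operator norm at most $2\beta^2$. Also $\|X-M\|_F^2\le2\rho\Delta^2$. Hence
\[
\|\hat L^{\rm hv}-L^*\|_F^2\le6\beta^2\|(\hat A-A^*)X\|_F^2+6\alpha^2\|X(\hat B-B^*)\|_F^2+24\alpha^2\beta^2\rho\Delta^2 .
\]
By Lemmas \ref{lem:delta} and \ref{lem:reg} and by \eqref{eq:anchor}, each term has expectation at most $C\kappa^{-6}\sigma^2R\,NTh$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:local}}

All norms in this proof are operator norms. Let $X=\hat U\hat\Sigma\hat V^\top$ be the compact singular value decomposition, so that $Z\hat V=\hat U\hat\Sigma$, $Z^\top\hat U=\hat V\hat\Sigma$ and $\|\hat\Sigma^{-1}\|\le1/\lambda$. The matrix $F=Z-Z'$ equals $E$ on the rows in $S$ and is zero elsewhere. Let $Q=I-WW^\top$, and let $P$ be the corresponding projector for the left singular vectors of $Z'$. Then $PZ'=Z'Q=PZ'Q$. The norm of this matrix is the $(r+1)$th singular value of $Z'$, which is at most $\|E-F\|\le\lambda/2$. Put
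\[
x=\|P\hat U\|,\qquad y=\|Q\hat V\|,\qquad z=\|E_{S,\cdot}\hat V\|,\qquad w=\|\hat U_{S,\cdot}\|.
\]
We have the identities
\begin{align*}
P\hat U&=(PZ'Q\hat V+PF\hat V)\hat\Sigma^{-1},\\
Q\hat V&=\big(QZ'^\top P\hat U+Q(E_{S,\cdot})^\top\hat U_{S,\cdot}\big)\hat\Sigma^{-1},\\
\hat U_{S,\cdot}&=\Pi_{S,\cdot}M\hat V\hat\Sigma^{-1}+E_{S,\cdot}\hat V\hat\Sigma^{-1}.
\end{align*}
Since $M\hat V\hat\Sigma^{-1}=\hat U-E\hat V\hat\Sigma^{-1}$ has norm at most $3/2$, they yield
\[
x\le\frac y2+\frac z\lambda,\qquad y\le\frac{x+w}2,\qquad w\le\frac{3\omega}2+\frac z\lambda .
\]
Combining the three inequalities gives $y\le4z/(3\lambda)+\omega$. From $\hat V=WW^\top\hat V+Q\hat V$ we then get
\[
z\le\|E_{S,\cdot}W\|+\frac{\lambda y}2\le\|E_{S,\cdot}W\|+\frac{2z}3+\frac{\lambda\omega}2,
\]
so $z\le3\|E_{S,\cdot}W\|+3\lambda\omega/2$. Finally, $X=Z\hat V\hat V^\top$ implies
\[
(X-M)_{S,\cdot}=E_{S,\cdot}\hat V\hat V^\top-\Pi_{S,\cdot}M(I-\hat V\hat V^\top),
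\]
and $\|M(I-\hat V\hat V^\top)\|\le\|Z-X\|+\|E\|\le3\lambda/2$. The left side therefore has norm at most $z+3\lambda\omega/2$. \qed

\subsection{Proof of Lemma \ref{lem:delta}}

Let $E=\varepsilon_{[n],[m]}$ and $r=\rank L^*$. Take $S=[n']$, with $n'$ as in the definition of $\Delta$, and write $W_{n'}$ for the matrix $W$ of Lemma \ref{lem:local}. Assumption \ref{a:fixed} gives $r\le\min(n',m)$. Every vector in the column space of $M$ is $u_{[n]}$ for some $u$ in the column space of $L^*$, so the assumption also gives $\omega^2\le n'/(\kappa^2n)$.

Because $W_{n'}$ is independent of $E_{[n'],\cdot}$, Lemma \ref{lem:op} shows that
\[
\prob\big\{\|E_{[n'],\cdot}W_{n'}\|_\op>5\sigma(2+z)\sqrt{n'}\big\}\le e^{-z^2n'}.
\]
For $z\ge1$ these probabilities sum to at most $2e^{-z^2}$ over the distinct values of $n'$. So $\Xi=\max_{n'}\|E_{[n'],\cdot}W_{n'}\|_\op/\sqrt{n'}$ satisfies $\E\Xi^2\le C\sigma^2$.

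On the event $\|E\|_\op\le\lambda/2$, Weyl's inequality gives $\rho=R$, and Lemma \ref{lem:local} gives $\Delta\le3\sqrt n\,\Xi+3\lambda/\kappa$. This event contributes at most $C\kappa^{-2}\sigma^2R(n+m)$ to $\E[\rho\Delta^2]$.

By Lemma \ref{lem:op} the complementary event has probability at most $e^{-(n+m)}$. On it, $\rho\le Rn$ and $\|X-M\|_\op\le\lambda+\|E\|_\op\le3\|E\|_\op$, so $\rho\Delta^2\le9Rn^2\|E\|_\op^2$. By the Cauchy--Schwarz inequality it contributes at most $CRn^2\sigma^2(n+m)e^{-(n+m)/2}\le CR\sigma^2$. Likewise $\E\rho\le R+Rne^{-(n+m)}\le2R$. \qed

\subsection{Proof of Lemma \ref{lem:reg}}

By symmetry it suffices to prove the first bound. For $t>m$ write $X_t=X_{[N_t],\cdot}$, $M_t=M_{[N_t],\cdot}$, $e_t=\varepsilon_{[N_t],t}$ and $w_t=n/N_t$. Let $P_t$ project onto the column space of $X_t$. Let $D$, with columns $d_t$, be obtained by projecting the columns of $\hat B-B^*$ onto the row space of $X$. Then $XD=X(\hat B-B^*)$. Since $\rank D\le\rho$ and $\|D\|_\op\le2\beta$, we have $\|D\|_F^2\le4\rho\beta^2$.

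The response in \eqref{eq:B} is $Y_{[N_t],t}=X_tb_t^*+\xi_t$, where $\xi_t=e_t+(M_t-X_t)b_t^*$. Comparing the objective at $\hat B$ and at $B^*$ gives $\sum_tw_t\|X_td_t\|^2\le2\sum_tw_t\langle P_t\xi_t,X_td_t\rangle$. By the Cauchy--Schwarz inequality and $\|B^*\|_F^2\le\rho\beta^2$,
\begin{equation}\label{eq:basic}
\sum_{t>m}w_t\|X_td_t\|^2\le4\sum_{t>m}w_t\|P_t\xi_t\|^2\le8\sum_{t>m}w_t\|P_te_t\|^2+8\rho\Delta^2\beta^2 .
\end{equation}
Assumption \ref{a:fixed}, applied to $u=L^*_{\cdot,[m]}d_t$, gives $\|Md_t\|\le\kappa^{-1}\sqrt{w_t}\,\|M_td_t\|$. Replacing $M$ by $X$ on both sides and using the definition of $\Delta$,
\[
\|Xd_t\|\le\kappa^{-1}\big(\sqrt{w_t}\,\|X_td_t\|+2\Delta\|d_t\|\big).
\]
Square this, sum over $t$, and use \eqref{eq:basic} to obtain
\[
\|XD\|_F^2\le\kappa^{-2}\Big(16\sum_{t>m}w_t\|P_te_t\|^2+48\rho\Delta^2\beta^2\Big).
\]
For $t>m$ the vector $e_t$ is independent of $X$, so $\E\|P_te_t\|^2\le\sigma^2\E\rho\le2\sigma^2R$. Moreover $\sum_tw_t\le nTh$, and $(n+m)\beta^2\le2nTh/\kappa$ by \eqref{eq:anchor}. Lemma \ref{lem:delta} now gives the claim. \qed

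\subsection{Proof of Theorem \ref{thm:lower}}

Let $\mathcal P_a$ be the law with density $a^{-1}\cos^2(\pi\theta/(2a))$ on $[-a,a]$. Its Fisher information is $\pi^2/a^2<10/a^2$. Suppose $\theta\sim\mathcal P_a$, and we observe $k\ge0$ independent $\mathcal N(\theta,\sigma^2)$ variables together with data independent of these and of $\theta$. The van Trees inequality \citep{gill} states that every estimator of $\theta$ then has Bayes squared error at least
\[
\psi_a(k)=\big(k/\sigma^2+10/a^2\big)^{-1}.
\]
The function $\psi_a$ is decreasing and convex. We bound the minimax risk below by each term of the theorem separately, and then average the bounds.

\paragraph{Step 1: Unknown loadings.}
Let $j(t)\in[R]$ be the residue of $t$ modulo $R$. Set $L^*_{it}=\Theta_{i,j(t)}$, where $\Theta\in\reals^{N\times R}$ has independent $\mathcal P_a$ entries. For $m\ge R$, each residue occurs in $[m]$ between $m/(2R)$ and $2m/R$ times. Every $R$-periodic vector $v\ne0$ therefore satisfies
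\begin{equation}\label{eq:periodic}
\frac14\le\frac{\|v_{[m]}\|^2/m}{\|v\|^2/T}\le4\qquad(R\le m\le T),
\end{equation}
so the row space meets the conditions in Assumptions \ref{a:pre} and \ref{a:fixed}. Each $\Theta_{ij}$ is observed at most $2t_i/R$ times. The Bayes risk is thus at least $N^{-1}\sum_i\E\psi_a(2t_i/R)$.

For part $(ii)$ take $a=\lmax$. Since $\lmax^{-2}\le t_i/(\sigma^2R)$, the risk is at least $\sigma^2R\,\E[1/t_1]/12$.

For part $(i)$ add the known constant $\Lambda\,\ind\{j(i)=j\}$ to each $\Theta_{ij}$, which does not affect the bound on the Bayes risk. As $\Lambda\to\infty$, the column space of $L^*$ converges to the space of $R$-periodic vectors in $\reals^N$, uniformly over the support of the prior. By the analogue of \eqref{eq:periodic} in $\reals^N$, Assumption \ref{a:fixed} holds with $\kappa=1/8$ for $\Lambda$ large enough. Since $a$ is arbitrary, the minimax risk is at least $\frac{\sigma^2R}{2N}\sum_i1/t_i$. Transposing the construction gives $\frac{\sigma^2R}{2T}\sum_t1/N_t$, and part $(i)$ follows.

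\paragraph{Step 2: Unknown factors.}
We return to part $(ii)$. Let $r>R/2$ be the largest power of two not exceeding $R$, and call period $t$ free if $T-t$ is even. Define $\Theta\in\reals^{r\times T}$ as follows. Its non-free columns run cyclically through the columns of an $r\times r$ Hadamard matrix multiplied by $\lmax$. Its free columns form a matrix $G$ with independent $\mathcal P_a$ entries, where $a=\lmax/30$. For a positive integer $g\le N/r$, let $L^*$ contain $g$ copies of each row of $\Theta$, with all other rows zero.

For $x\in\reals^r$, each complete Hadamard cycle contributes $r\lmax^2\|x\|^2$ to $\|\Theta^\top x\|^2$. The first $m\ge2r$ periods contain at least $m/(4r)$ complete cycles, and all non-free periods are covered by at most $T/r$ cycles. If $\|G\|_\op\le\lmax\sqrt T$, then $v=\Theta^\top x$ therefore satisfies
\[
\|v_{[m]}\|^2/m\ge\lmax^2\|x\|^2/4,\qquad\|v\|^2/T\le2\lmax^2\|x\|^2,
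\]
and Assumption \ref{a:pre} holds with $\kappa=1/8$.

For free $t$, let $\mathcal E_{jt}$ be the event that $G$, with $\Theta_{jt}$ replaced by zero, has operator norm at most $\lmax\sqrt T/2$. The entries of $G$ are $a$-sub-Gaussian, so Lemma \ref{lem:op} with $z=1$ gives $\prob(\mathcal E_{jt})\ge1/2$. This event is independent of $\Theta_{jt}$ and the dates, and it implies $\|G\|_\op\le\lmax\sqrt T$.

The worst-case risk is at least the prior expectation of the loss multiplied by $\ind\{\|G\|_\op\le\lmax\sqrt T\}$. For each of the $g$ entries of $L^*$ that copy $\Theta_{jt}$, bound this indicator below by that of $\mathcal E_{jt}$, and condition on the dates and the other entries of $\Theta$. The number of observations of $\Theta_{jt}$ has the law of $k_t\sim\mathrm{Bin}(g,p_t)$. Hence
\begin{equation}\label{eq:groups}
\inf_{\hat L}\sup_{L^*}\mse(\hat L)\ge\frac{gr}{2NT}\sum_{t\text{ free}}\E\psi_a(k_t)\ge\frac{gr}{4NT}\sum_{t=1}^T\E\psi_a(k_t).
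\end{equation}
The second inequality holds because $\E\psi_a(k_t)$ is nondecreasing in $t$ and every non-free period is followed by a free one.

\paragraph{Step 3: Two choices of the group size.}
First take $g=\lfloor N/r\rfloor$, so that $gr\ge N/2$. Jensen's inequality and $\lmax^{-2}\le Np_t/(\sigma^2R)$ give $\E\psi_a(k_t)\ge\psi_a(Np_t/r)\ge c\sigma^2R/(Np_t)$. So \eqref{eq:groups} is at least $\frac{c\sigma^2R}{NT}\sum_t1/p_t$.

Next fix $s\in[T]$ and take $g=\lfloor1/p_s\rfloor\ge1/(2p_s)$, which is allowed because $N\pc\ge R$. For $t\ge s$ we have $\prob(k_t=0)\ge(1-p_s)^{1/p_s}\ge(1-p_s)/e$, and $\psi_a(0)=a^2/10$. So \eqref{eq:groups} is at least
\[
\frac{c\lmax^2R}{NT}\,(T-s+1)\,\frac{1-p_s}{p_s}.
\]
Together with Step 1, these two bounds prove part $(ii)$. \qed

\end{document}
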